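# A sharp stability–instability dichotomy for travelling waves of the logarithmic Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries proved that the travelling waves of a Keller–Segel system with logarithmic sensitivity and nonlinear diffusion are unstable for certain coefficients, speeds and exponential weights. We remove these restrictions in his norm. In norms that also control the mass behind the front, we show that his range of weights is exactly the unstable range, and that the waves are nonlinearly asymptotically stable for all his remaining weights. Stability requires no smallness of the chemical diffusion or of the wave amplitude. It also holds, in a suitable weight, at the minimal speed. Above the minimal speed we prove orbital asymptotic stability with no zero-mass condition. The main tool is an explicit Lyapunov functional for the linearized equation, valid for all parameters.

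## 1. Introduction

We study
$$u_t=(k(u)u_x)_x-\chi\,(u\,v_x/v)_x,\qquad v_t=v_{xx}+\gamma v-uv,\qquad x\in\mathbb R, \tag{1}$$
where $k\in C^3(\mathbb R)$ is positive, $\chi>0$ and $\gamma\ge0$. Any positive chemical diffusivity and consumption rate can be normalized to one by rescaling $x$ and $u$.

For every $c>0$ with $c\ge2\sqrt\gamma$ there is a travelling wave $(U,V)(\xi)$, $\xi=x-ct$, with $U$ decreasing from $U_-$ to $0$ (Lemma 1). Throughout,
$$a=\frac c\chi+\frac c2,\qquad \omega=\sqrt{\frac{c^2}4-\gamma},\qquad U_-=a^2-\omega^2,\qquad \mu=\frac{\chi(a-\omega)}{k(0)}.$$

### Known results

**Instability.** Meyries [M] assumes $\gamma>0$, $k\ge k(0)$, $c>2\sqrt\gamma$ and his condition (R1), which says $c/2-\omega<\mu$. His norm is equivalent to the sum of the $C^2$ norms of
$$(u-U,\ v/V-1)\ \text{ on }\xi\le0,\qquad e^{\lambda\xi}(u-U,\ v-V)\ \text{ on }\xi\ge0.$$
He proves local well-posedness for $\lambda\in J=[c/2-\omega,\mu]$. His main result [M, Theorem 2.7] is nonlinear instability under the further condition (R2), which says
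$$\lambda\in J_u=(c/2+\omega,\mu].$$
This requires $\chi>k(0)-2$ and, if $k(0)>1$, an upper bound on $c$. The other cases are left open.

**Stability.** The results known to me concern $\gamma=0$.

- Li, Li and Wang [LLW] proved stability of these waves for constant $k$, small chemical diffusion and perturbations of zero integral. They build on [LW, JLW]. See also the accounts in [CCKL, DHM].
- Li, Li, Li and Mei [LLLM] treat fast cell diffusion without chemical diffusion. They assume zero mass and leave general mass open.
- Choi, Kang, Kwon and Vasseur [CKKV] allow large perturbations of any mass, for weak waves away from vacuum and without chemical diffusion.

Davis, van Heijster and Marangell [DHM] showed that no exponential weight produces a spectral gap.

### Results

Write $'=\partial_\xi$. In the moving frame, the Hopf–Cole variable $Q=(u,g)$, $g=v'/v+c/2$, satisfies
$$Q_t=\mathcal F(Q)',\qquad \mathcal F(Q)=\big(k(u)u'+\chi(a-g)u,\ \ g'+g^2-\omega^2-u\big), \tag{2}$$
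and $(\log v)_t=\mathcal F_2(Q)$. The wave is a zero $Q_*=(U,w)$ of $\mathcal F$.

We use weights $m=\operatorname{diag}(m_1,m_2)$ of two kinds.

- If $\omega>0$, then $m$ is smooth and positive, equals $I$ for $\xi\le0$, and equals $\operatorname{diag}(e^{\theta\xi},e^{\eta\xi})$ for $\xi\ge1$, where
$$0<\theta\le\mu,\qquad \eta\ge0,\qquad 0<\theta-\eta<\mu. \tag{3}$$
- If $\omega=0$, then $m=\operatorname{diag}((wU)^{-1/2},\,w^{-1})$.

Put $\tilde X=mX$, and let $H^j_m$ have the norm $\|X\|_{j,m}=\|\tilde X\|_{H^j}$.

**Theorem A (sharp dichotomy).** Write $u=U+\Phi'$, $v=Ve^{\psi}$ and $X=(\Phi,\psi)$.

(i) Suppose that $\omega>0$ and $\eta\le2\omega$, or that $\omega=0$. If $\|X_0\|_{2,m}$ is small, then the solution is global and
$$\sup_{t\ge0}\|X(t)\|_{2,m}\le C\|X_0\|_{2,m},\qquad \lim_{t\to\infty}\|\tilde X(t)\|_{W^{1,\infty}}=0.$$

(ii) Suppose that $\omega>0$ and $\eta>2\omega$. Then there is $\varepsilon_0>0$ such that arbitrarily small data $X_0\in C_c^\infty$ produce solutions leaving the ball $\|X\|_{2,m}\le\varepsilon_0$.

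The choice $\eta=0$, $0<\theta<\mu$ always satisfies (3), so part (i) applies to every wave.

Meyries' weight $\lambda\in J$ corresponds to $\theta=\lambda$ and $\eta=\lambda-(c/2-\omega)$. Under his assumptions this pair satisfies (3). Thus, in $H^2_m$, **the wave is unstable for $\lambda\in J_u$ and asymptotically stable for every $\lambda\in J\setminus J_u$**, endpoints included.

**Theorem B (no mass condition).** Let $\omega>0$, $\eta=0$ and $0<\theta<\mu$. If $\|Q_0-Q_*\|_{1,m}$ is small, then the solution is global. There is a $C^1$ shift $h$ such that $R(t)=Q(\cdot+h(t),t)-Q_*$ satisfies
$$\sup_{t\ge0}\|R(t)\|_{1,m}\le C\|Q_0-Q_*\|_{1,m},\qquad \lim_{t\to\infty}\big(\|R(t)\|_\infty+|h'(t)|\big)=0.$$

Here $Q_0-Q_*$ need not even be integrable.

The last theorem is more elementary. It removes (R2) from [M, Theorem 2.7], and shows that a stability theorem requires a change of norm behind the front.

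**Theorem C.** Under Meyries' assumptions without (R2), the wave is nonlinearly unstable in his norm for every $\lambda\in J$. This remains true for data with $v_0=V$, $u_0-U\in C_c^\infty$ and $\int(u_0-U)=0$.

The Hopf–Cole transformation, antiderivatives and the weight $1/U$ come from [LW, JLW, LLW]. Antiderivative estimates with weights adapted to the characteristics go back to Goodman [G]. The main new ingredient is the identity of Section 3. Theorem B applies it to the flux $\mathcal F(Q)$, with a cubic correction of normal-form type.

## 2. Preliminaries

Constants may depend on the wave and the weight. We write $\|\cdot\|$ for the $L^2$ norm, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $c_0,\beta$ for small positive constants. Fix a smooth nonincreasing $\zeta_-$ that equals $1$ on $\xi\le-1$ and $0$ on $\xi\ge0$. Put $\zeta_+=1-\zeta_-$.

Set
$$W=U+\omega^2,\qquad \sigma=a-w,\qquad q=\chi U/k(U).$$
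The equation $\mathcal F(Q_*)=0$ becomes
$$W'=-q\sigma,\qquad w'=W-w^2. \tag{4}$$

**Lemma 1.** Up to translation, (4) has exactly one solution from $(U_-,a)$ to $(0,\omega)$ with $U'<0$. It satisfies $w'<0$ and converges exponentially at $-\infty$. At $+\infty$ we have $U'/U\to-\mu$, and:

- if $\omega>0$, the convergence is exponential and $e^{\mu\xi}U$ has a positive limit;
- if $\omega=0$, then $w\sim1/\xi$.

*Proof.* The point $(U_-,a)$ is a saddle. If $\lambda_0>0$ is its unstable eigenvalue, the eigenvector $-(\lambda_0+2a,1)$ points into the region
$$\{U>0,\ \sqrt{U+\omega^2}<w<a\}.$$
Both components decrease there. The line $U=0$ is invariant, and $(w^2-W)'=q\sigma>0$ on the lower boundary. Hence this branch of the unstable manifold stays in the region and tends to $(0,\omega)$. On the other branch $U$ initially increases.

If $\omega>0$, the limit is a hyperbolic sink, which gives the asymptotics. If $\omega=0$, the function $\Gamma=\exp\int_0^\xi w$ satisfies $\Gamma''=U\Gamma$ and $\log\Gamma=o(\xi)$. Since $U$ decays exponentially, $\Gamma'$ increases to a finite positive limit. Thus $w=\Gamma'/\Gamma\sim1/\xi$. ∎

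With $V=\exp\int(w-c/2)$, these waves include those of [M].

The linearization of $\mathcal F$ at $Q$ is
$$\mathcal L_Q(n,p)=\big((k(u)n)'+\chi(a-g)n-\chi up,\ \ p'+2gp-n\big).$$
Put $\mathcal L=\mathcal L_{Q_*}$ and $LX=\mathcal LX'$. Let $K$ be a primitive of $k$. For $R=(n,p)$,
$$\mathcal F(Q_*+R)=\mathcal LR+\mathcal N(R),\qquad \mathcal N(R)=\big((K(U+n)-K(U)-k(U)n)'-\chi np,\ p^2\big). \tag{5}$$

**Lemma 2.** If $\|R_0\|_{1,m}$ is small, (2) has a unique solution $Q_*+R$ with $R(0)=R_0$ and
$$R\in H^1(0,1;H^0_m)\cap L^2(0,1;H^2_m)\subset C([0,1];H^1_m).$$
Its norm in this space is $O(\|R_0\|_{1,m})$.

*Proof.* The ratios $m_i'/m_i$ and $m_i''/m_i$ are bounded. Also $1\lesssim m_2\lesssim m_1$ and $Um_1\lesssim m_2$. After conjugation by $m$, the operator $R\mapsto(\mathcal LR)'$ is therefore $\operatorname{diag}(k(U),1)\partial_\xi^2$ plus lower-order terms with bounded coefficients. It generates an analytic semigroup on a Hilbert space, so it has maximal $L^2$ regularity [dS].

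On bounded subsets of $H^1_m$, the embedding $H^1\subset L^\infty$ gives
$$\|(\mathcal N(R)-\mathcal N(P))'\|_{0,m}\lesssim(\|R\|_{1,m}+\|P\|_{1,m})\|R-P\|_{2,m}+(\|R\|_{2,m}+\|P\|_{2,m})\|R-P\|_{1,m}.$$
The contraction principle gives existence. The same estimate on short time intervals gives uniqueness. ∎

A solution thus continues as long as a translate of it stays close to $Q_*$.

The flux $Y=\mathcal F(Q)$ belongs to $L^2_tH^1_m\cap H^1_tH^{-1}_m$, which justifies the energy identities below. It satisfies $Y_t=\mathcal L_QY'$, that is,
$$Y_t=LY+\big(((k(u)-k(U))Y_1')',\,0\big)+b(R)Y',\qquad b(R)=\begin{pmatrix}-\chi p&-\chi n\\0&2p\end{pmatrix}. \tag{6}$$
In Theorem A, $X(t)=X_0+\int_0^tY$. Then $X'=R$, $X\in C_tH^2_m$, and
$$X_t=Y=LX+\mathcal N(X'). \tag{7}$$

We will use the matrices
$$A=\begin{pmatrix}0&-\chi U_-\\-1&2a\end{pmatrix},\qquad S_-=\operatorname{diag}\Big(\frac1{\chi U_-},1\Big).$$
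Here $A$ is the limit at $-\infty$ of the first-order coefficient of $L$, and $S_-A$ is symmetric.

We also use two Hardy inequalities for compactly supported $\varphi$:
$$\int\frac{\varphi^2}{\langle\xi\rangle^2}\lesssim\int\varphi'^2+\varphi(0)^2, \tag{8}$$
$$\int_{\xi_0}^\infty e^{\mu\xi}\varphi'^2\ge\frac{\mu^2}4\int_{\xi_0}^\infty e^{\mu\xi}\varphi^2+\frac\mu2e^{\mu\xi_0}\varphi(\xi_0)^2. \tag{9}$$
The second follows by expanding $\int_{\xi_0}^\infty e^{\mu\xi}(\varphi'+\mu\varphi/2)^2\ge0$.

## 3. The Lyapunov identity

Define
$$f(\xi)=\int_\xi^\infty\exp\Big(-2\int_\xi^sw\Big)ds,\qquad\text{so that}\qquad f'=2wf-1.$$
The function $\Gamma=\exp\int_0^\xi w$ satisfies $\Gamma''=W\Gamma>0$. Hence $\Gamma(s)\ge\Gamma(\xi)(1+w(\xi)(s-\xi))$, which gives $f\le1/w$. Since $w$ decreases, $f\ge1/(2w)$. Therefore
$$r:=1/f-w\in[0,w].$$

Put
$$e_1=w+w'f=(wr+W)f,\qquad e_2=1+\sigma f=(a+r)f.$$
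Equation (4) implies $w''+2ww'=W'$, and direct calculation gives
$$e_1'=W'f=-q\sigma f,\qquad e_2'=2we_2-e_1-a,\qquad aw+e_2w'=W+\sigma e_1.$$
These relations and the definitions yield
$$(e_2w)'-2e_2W=-W-ae_1,\qquad e_1w-W=rf|w'|. \tag{10}$$

For a symmetric matrix function $S$, write $B_S[X]=-\int SX\cdot LX$, with second derivatives integrated by parts. Define
$$\rho_1=e_1/W,\qquad \rho_2=e_2/w,\qquad S_0=\operatorname{diag}\Big(\frac{\rho_1}{\chi U},\ \rho_2\Big).$$
Since $L(W,w)=0$, we make a ground-state substitution.

**Proposition 3.** Let $X=(Wy,wz)\in H^1$ have compact support, and put $Z=y-z$. Then $B_{S_0}[X]=\int(T_1+T_2)$, where
$$T_1=\frac{e_1W}q\,y'^2-\sigma fW\,Zy'+\frac12q\sigma^2f\,Z^2,$$
$$T_2=e_2w\,z'^2+rf|w'|\,Zz'+\frac12e_1|w'|\,Z^2.$$
Each $T_i$ is at least one quarter of the sum of its first and last terms.

*Proof.* By (4),
$$\begin{aligned}(LX)_1&=\chi U\big[(\Phi'/q)'-\psi'\big]=\chi U\big[(Wy'/q)'-\sigma y'-wz'+w'Z\big],\\ (LX)_2&=\psi''+2w\psi'-\Phi'=wz''+2Wz'-Wy'-W'Z.\end{aligned} \tag{11}$$
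Multiply the bracket by $-e_1y$ and the second line by $-e_2z$. Integrate the second-order terms by parts and use (10). The resulting integrand is
$$\frac{e_1W}qy'^2+e_2wz'^2+\sigma(e_1-fW)yy'+e_1w\,yz'+e_2W\,zy'-(W+ae_1)zz'-e_1w'yZ+e_2W'zZ.$$
Subtract $T_1+T_2$, using $e_2=1+\sigma f$, $q\sigma=-W'$ and (10). What remains is
$$\sigma e_1(yy'-zz')+W(yz'+zy'-2zz')+\tfrac12(\sigma fW'-e_1w')(y+z)Z+W'zZ.$$
This is the derivative of $\frac12\sigma e_1(y^2-z^2)+WzZ$, which proves the identity.

A form $\alpha_1x^2+\alpha_2xZ+\alpha_3Z^2$ with $\alpha_1,\alpha_3>0$ and $\alpha_2^2\le2\alpha_1\alpha_3$ is at least $(1-2^{-1/2})(\alpha_1x^2+\alpha_3Z^2)$.

- For $T_1$, the condition is $fW\le e_1$. It holds because $r\ge0$.
- For $T_2$, the condition is $r^2f^2|w'|\le e_1e_2w$. It follows from $e_1\ge wrf$, $e_2\ge rf$ and $|w'|\le w^2$. ∎

Since $a/2\le e_2w\le2a$, we obtain
$$B_{S_0}[X]\gtrsim G:=\int\Big(\frac{e_1W}q\,y'^2+z'^2\Big)+\int_{-1}^1Z^2. \tag{12}$$

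**Size of the coefficients.** We always have $W/(2w)\le e_1\le w$ and $e_2\ge1$. The formulas for $e_i'$ show that $e_i'/e_i$ is bounded.

If $\omega>0$, then $\rho_1,\rho_2\asymp1$. Moreover,
$$f'(\xi)=2\int_0^\infty\big(w(\xi)-w(\xi+s)\big)\exp\Big(-2\int_\xi^{\xi+s}w\Big)ds,$$
and the exponential is at most $e^{-2\omega s}$. So $f'$, and hence $\rho_1'$ and $\rho_2'$, decay exponentially at both ends.

If $\omega=0$, put $\varrho=U/w$. Since $\varrho'/\varrho\to-\mu$, we have $\int_\xi^\infty\varrho\lesssim\varrho(\xi)$ for $\xi\ge0$. As $e_1=\int_\xi^\infty|U'|f$, it follows that $e_1\asymp\varrho$ on $\mathbb R$. Hence $S_0\asymp m^2$ and $e_1W/q\asymp\varrho$.

## 4. Coercivity in all the stable weights

Put $\iota=0$ if $\omega>0$ and $\theta=\mu$. Otherwise put $\iota=1$. Define
$$d[X]=|\tilde X'|+\langle\xi\rangle^{-1}|\tilde X|+\iota\,\mathbf 1_{\xi>0}|\tilde X_1|,\qquad D[X]=\int d[X]^2,$$
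where $\tilde X'$ means $(mX)'$.

**Proposition 4.** Under the hypotheses of Theorem A(i), there is a symmetric $S(\xi)$ such that $m^{-1}Sm^{-1}$ is bounded, Lipschitz and uniformly positive definite, and
$$B_S[X]\ge c_0D[X]\qquad(X\in H^1_m).$$
If $\omega>0$ and $\eta=0$, then $S$ is diagonal, $S'$ decays exponentially at $-\infty$, and $S_{22}'$ decays exponentially at $+\infty$.

*Proof.* By density we may take $X$ compactly supported. In each step, the stated properties of $S$ follow from its formula and the coefficient bounds above.

**Step 1: $\omega>0$ and $(\theta,\eta)=(\mu/2,0)$.** Take $S=S_0$. Here $e_1W/q\asymp1/U$. By (9), $G$ controls $y(0)^2$ and $\int_0^\infty e^{\mu\xi}y^2$. Through its $Z$ term it then controls $z(0)^2$. Now (8) and the decay of $W'$ and $w'$ give $D[X]\lesssim G$. Apply (12).

**Step 2: $\omega>0$, $\theta<\mu/2$ and $\eta=0$.** Let $\kappa=\mu/2-\theta$ and $\tau=\min(1,e^{-\kappa(\xi-\xi_0)})$, with $\xi_0$ large. Set
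$$S=\operatorname{diag}\Big(\frac{\tau^2\rho_1}{\chi U},\rho_2\Big),\qquad \hat X=(\hat\Phi,\psi)=(\tau\Phi,\psi),\qquad I_0=\int_{\xi_0}^\infty\frac{\rho_1\hat\Phi^2}q.$$
Let $\hat D$ be $D[\hat X]$ for the weight of Step 1, so that $I_0\lesssim\hat D$. Below, $o(1)$ refers to $\xi_0\to\infty$ and is uniform in $X$.

The terms of $B_S[X]$ containing $\Phi$ are
$$\int(\tau^2\rho_1\Phi)'\Phi'/q+\int\Phi\big(\tau^2\rho_1\psi'-(\rho_2\psi)'\big).$$
On $\xi>\xi_0$,
$$(\tau^2\rho_1\Phi)'\Phi'=(\rho_1\hat\Phi)'\hat\Phi'+(\kappa\rho_1'-\kappa^2\rho_1)\hat\Phi^2,\qquad |\Phi|\le e^{-\mu\xi_0/2}e^{\mu\xi/2}|\hat\Phi|.$$
Since $\rho_1'\to0$ and $\|\psi'\|^2+\|(\rho_2\psi)'\|^2\lesssim\hat D$, this gives
$$B_S[X]=B_{S_0}[\hat X]-\kappa^2I_0+o(1)\hat D.$$

Apply Proposition 3 to $\hat X$ and keep only $\int_{\xi_0}^\infty T_1$. Its mixed term is $o(1)\hat D$, because $\int_{\xi_0}^\infty y'^2/U\lesssim\hat D$ and $\int_{\xi_0}^\infty UZ^2=o(1)\hat D$. Since $e^{-\mu\xi}e_1W/q$ has a positive limit, (9) gives
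$$B_{S_0}[\hat X]\ge\tfrac14\mu^2I_0-o(1)\hat D.$$
Therefore
$$B_S[X]\ge(1-4\kappa^2/\mu^2)B_{S_0}[\hat X]-o(1)\hat D\gtrsim\hat D$$
for large $\xi_0$, by Step 1 and $\kappa<\mu/2$. Once $\xi_0$ is fixed, $\hat D\asymp D[X]$.

**Step 3: $\omega>0$, with any $(\theta,\eta)$ satisfying (3) and $\eta\le2\omega$.** Write
$$mLX=(\operatorname{diag}(k(U),1)\tilde X')'+A_1\tilde X'+A_0\tilde X.$$
The coefficients converge exponentially at both ends. At $-\infty$ we have $(A_1,A_0)\to(A,0)$.

At $+\infty$ the off-diagonal entries are $O(e^{(\theta-\eta-\mu)\xi}+e^{(\eta-\theta)\xi})$, so they decay by (3). Also
$$A_0\to-\operatorname{diag}\big(k(0)\theta(\mu-\theta),\ \eta(2\omega-\eta)\big)\le0.$$
Both matrices $S_-A_1(\pm\infty)$ are symmetric. Integrating by parts on each half-line and using Young's inequality gives
$$B_{mS_-m}[X]\ge c_0\Big(\|\tilde X'\|^2+\iota\int_0^\infty\tilde X_1^2\Big)-C\int e^{-\beta|\xi|}|\tilde X|^2.$$
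By (8), the tails of the last integral can be absorbed. So, for some $\xi_1$,
$$B_{mS_-m}[X]\ge c_0D[X]-C\int_{-\xi_1}^{\xi_1}|X|^2.$$
Add to $mS_-m$ a large multiple of the matrix from Step 1 or 2 for the exponents $(\min(\theta,\mu/2),0)$. This absorbs the last term.

**Step 4: $\omega=0$.** Now $\tilde X=(\sqrt\varrho\,y,z)$. Integrating by parts and using $\int_\xi^\infty\varrho\lesssim\varrho$ gives
$$\int_0^\infty\varrho y^2\lesssim y(0)^2+\int_0^\infty\varrho y'^2.$$
With (8), this yields $D[X]\lesssim G+y(0)^2$. It remains to gain control of $y(0)^2$.

Let $M=\operatorname{diag}(U,w)$ and $\mathbf y=(y,z)=M^{-1}X$. By (11), on $\xi\le0$,
$$M^{-1}LX=(\operatorname{diag}(k(U),1)\mathbf y')'+\hat A\mathbf y'+O\big(e^{\beta\xi}(|\mathbf y'|+|Z|)\big),\qquad \hat A=a\begin{pmatrix}0&-\chi\\-1&2\end{pmatrix}.$$
Take
$$N=\begin{pmatrix}0&-1\\-1&2\end{pmatrix},\qquad\text{so that}\qquad N\hat A=a\begin{pmatrix}1&-2\\-2&4+\chi\end{pmatrix}$$
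is symmetric and positive definite. On $\xi\le0$ we have $Z^2\lesssim\langle\xi\rangle G$ and $|\mathbf y|^2\lesssim y(0)^2+\langle\xi\rangle G$. Hence
$$\int\zeta_-N\mathbf y\cdot M^{-1}LX=\frac12\int|\zeta_-'|\,\mathbf y\cdot N\hat A\mathbf y+O\big(G+|y(0)|\sqrt G\big)\ge c_0y(0)^2-CG.$$
Set $S=S_0-\delta\zeta_-M^{-1}NM^{-1}$. For small $\delta>0$, (12) gives $B_S[X]\gtrsim G+y(0)^2$. ∎

From now on $S$ is this matrix, and $E[X]=\int SX\cdot X\asymp\|X\|_{0,m}^2$.

## 5. Proof of Theorem A

### Stability

For any two vector functions $X,P$,
$$m_i|X_i'|\,|P_j'|\lesssim d[X]\,d[P]\qquad\text{for }(i,j)=(1,1),(1,2),(2,2). \tag{13}$$
On $\xi\le0$ this is immediate. On $\xi>0$ we have $m_i|X_i'|\lesssim\langle\xi\rangle d[X]$, and likewise for $P$. This proves (13) when $m_j$ grows exponentially. Otherwise $j=2$, and either $\eta=0$ or $\omega=0$. Then $\iota=1$ and $|m_2'/m_2|\lesssim\langle\xi\rangle^{-1}$. So $m_i|X_i'|\lesssim d[X]$ for both $i$, and (13) follows again.

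Suppose $\|X(t)\|_{2,m}\le\varepsilon$ on $[0,T]$, with $\varepsilon$ small. By (6) and (7), both $P=X$ and $P=Y$ satisfy an equation
$$P_t=LP+(b_0'+b_1,\ b_2),$$
with
$$|b_0|\lesssim|\Phi'||P_1'|,\qquad |b_1|\lesssim|\psi'||P_1'|+|\Phi'||P_2'|,\qquad |b_2|\lesssim|\psi'||P_2'|.$$
Test with $SP$ and integrate the $b_0$ term by parts. Proposition 4, (13) and $\|d[X]\|_\infty\lesssim\varepsilon$ give
$$\begin{aligned}\frac12\frac d{dt}E[P]+c_0D[P]&\lesssim\int(|\tilde P|+|\tilde P'|)\,d[X]\,d[P]\\&\lesssim\varepsilon D[P]+\|\tilde P\|_\infty D[X]^{1/2}D[P]^{1/2}.\end{aligned}$$

For $P=X$ the right side is $O(\varepsilon)D[X]$. Hence
$$E[X(t)]+c_0\int_0^tD[X]\le E[X_0]. \tag{14}$$

For $P=Y$, use $\|\tilde Y\|_\infty\lesssim E[Y]^{1/4}D[Y]^{1/4}$ and Young's inequality. This gives
$$\frac d{dt}E[Y]\le CD[X]^2E[Y].$$
Since $D[X]\lesssim\varepsilon^2$, (14) and Gronwall's lemma imply $E[Y(t)]\lesssim E[Y(0)]\lesssim\|X_0\|_{2,m}^2$.

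Ellipticity of $L$ and (7) give
$$\|X\|_{2,m}\lesssim\|X\|_{0,m}+\|Y\|_{0,m}+\|X\|_{2,m}^2.$$
Thus $\|X(t)\|_{2,m}\le C\|X_0\|_{2,m}$, with $C$ independent of $T$ and $\varepsilon$. By continuity and Lemma 2, small data give global solutions satisfying this bound.

Finally, $\|\tilde X\|_\infty^4\lesssim E[X]D[X]$ is integrable in time. The function $\tilde X$ is bounded in $H^2$ and Lipschitz in time with values in $L^2$. It is therefore uniformly continuous with values in $L^\infty$, so $\|\tilde X\|_\infty\to0$. Interpolation with the $H^2$ bound gives $\|\tilde X'\|_\infty\to0$.

### Instability

Choose $\varepsilon_0$ so small that solutions staying in the $\varepsilon_0$-ball are global. Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi\ne0$, and fix a small $\delta>0$. For $j\ge2$ take
$$\Phi_0=0,\qquad m_2\psi_0=\delta\varphi(\cdot-j).$$
These data have norm $\delta\|\varphi\|_{H^2}$. Suppose all the corresponding solutions stay in the ball. On $\xi\ge1$, the function $\tilde\psi=m_2\psi$ satisfies
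$$\tilde\psi_t=\tilde\psi''+2(w-\eta)\tilde\psi'+\eta(\eta-2w)\tilde\psi+O\big(e^{-(\theta-\eta)\xi}+e^{-\eta\xi}\big),$$
uniformly in $j$ and $t$. The error consists of $-m_2\Phi'$ and $m_2\psi'^2$.

A subsequence of the translates $\tilde\psi(\cdot+j,t)$ converges weak-\* in $L^\infty(0,\infty;L^2)$ to the solution of
$$\Psi_t=\Psi''+2(\omega-\eta)\Psi'+\eta(\eta-2\omega)\Psi,\qquad \Psi(0)=\delta\varphi.$$
Its Fourier transform has modulus $\delta|\hat\varphi(s)|e^{(\eta(\eta-2\omega)-s^2)t}$. This is unbounded in $L^2$ because $\eta>2\omega$, a contradiction. Since $\delta$ was arbitrary, (ii) follows. ∎

## 6. Proof of Theorem B

Here $\iota=1$, $m_2\asymp1$, and $m_i|P_i'|\lesssim d[P]$ for every $P$.

**Step 1: the shift.** Fix a nonzero $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$. Since $\int\varphi U'<0$, the implicit function theorem determines a $C^1$ shift $h(t)$ by the condition $\int\varphi n=0$, as long as $R=(n,p)$ stays small. Moreover $\|R(0)\|_{1,m}\lesssim\|Q_0-Q_*\|_{1,m}$.

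We now work in the shifted frame, with $Q=Q_*+R$ and $Y=\mathcal F(Q)$. Then
$$R_t=Y'+h'(R'+Q_*'), \tag{15}$$
and (6) holds with the extra term $h'Y'$.

Suppose $\|R\|_{1,m}\le\varepsilon$ on $[0,T]$. Test the first component of (15) with $\varphi$, and use $Y_1=(K(u)-K(U))'+O(|R|)$. This gives
$$|h'|\lesssim\|R\|_\infty\lesssim\varepsilon. \tag{16}$$

**Step 2: the flux controls the perturbation.** For each weight $\nu\in\{m,\ m/\langle\xi\rangle,\ I\}$,
$$\|\nu P\|_{H^1}\lesssim\|\nu\mathcal LP\|+\Big|\int\varphi P_1\Big|. \tag{17}$$

To see this, write $\nu\mathcal L\nu^{-1}=\operatorname{diag}(k(U),1)(\partial_\xi-M_\nu(\xi))$. The limit $M_\nu(-\infty)$ is the saddle matrix of Lemma 1. The eigenvalues of $M_\nu(+\infty)$ are $-2\omega$ and either $\theta-\mu$ or $-\mu$.

An operator $\partial_\xi-M(\xi)$ with continuous $M$ and hyperbolic limits is Fredholm from $H^1$ to $L^2$ (Palmer's theorem; see [S, Section 3]). Every solution of $\mathcal LP=0$ other than a multiple of $Q_*'$ grows exponentially at $-\infty$. Since $\int\varphi U'\ne0$, the map $P\mapsto(\mathcal LP,\int\varphi P_1)$ is injective with closed range. This proves (17).

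By (5), $|m\mathcal N(R)|\lesssim\varepsilon(|\tilde R|+|\tilde R'|)$ pointwise. Write $D=D[Y]$. The first two cases of (17) give
$$\|R\|_{1,m}^2\asymp E[Y],\qquad \|\tilde R/\langle\xi\rangle\|_{H^1}^2\lesssim D. \tag{18}$$

Next, $Y'=\mathcal L_QQ'$ and $\mathcal LQ_*'=0$, so
$$\mathcal LR'=Y'-(\mathcal L_Q-\mathcal L)R'-(\mathcal L_Q-\mathcal L)Q_*'.$$
The second term has $L^2$ norm $O(\varepsilon)\|R'\|_{H^1}$. The third is $O(e^{-\beta|\xi|}(|R|+|R'|))$. Using (17) with $\nu=I$, and then (18), we get
$$\|R'\|^2\lesssim D\qquad\text{for almost every }t. \tag{19}$$

**Step 3: reduction to one cubic term.** Write $\equiv$ for equality up to $O(\varepsilon D)$, and put
$$\vartheta=|R'|+|R|^2+|\tilde R|/\langle\xi\rangle.$$
We have $\||R|^3\|\lesssim\|R\|^2\|R'\|$. Together with (18) and (19), this gives $\||R|\vartheta\|\lesssim\varepsilon\sqrt D$. Hence
$$\int|R|\,\vartheta\,\big(|Y'|+|R'|+|R|/\langle\xi\rangle\big)\equiv0. \tag{20}$$
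In particular, $\int\zeta_\pm H(R)'=-\int\zeta_\pm'H(R)\equiv0$ for every cubic form $H$.

From (5),
$$Y=AR+O(\vartheta)\ \text{ on }\xi\le0,\qquad Y_2=2\omega p+O(\vartheta)\ \text{ on }\xi\ge-1. \tag{21}$$
Let $\Pi$ be any homogeneous quadratic map $\mathbb R^2\to\mathbb R^2$. Integration by parts, (20) and (21) give
$$\int\zeta_-\Pi(R)\cdot Y'\equiv\int\zeta_-\Pi(R)\cdot AR',\qquad \int\zeta_+p^2Y_2'\equiv2\omega\int\zeta_+p^2p'\equiv0. \tag{22}$$

Now test the equation for $Y$ with $SY$. By Proposition 4,
$$|S'Y\cdot Y|\lesssim d[Y]^2,\qquad |(S_{11}Y_1)'|\lesssim m_1d[Y].$$
After integration by parts, the term $h'Y'$ and the nonlinear diffusion term therefore contribute $O(\varepsilon D)$. So
$$\frac12\frac d{dt}E[Y]+B_S[Y]\equiv\int(\zeta_-+\zeta_+)\,SY\cdot b(R)Y'.$$

On $\xi\ge-1$, the first row contributes at most
$$C|\tilde Y_1|\big(|p|\,m_1|Y_1'|+m_1|n||Y_2'|\big)\lesssim\varepsilon\,d[Y]^2.$$
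By (20), (21) and the exponential convergence of $S_{22}$, the second row contributes a constant multiple of $\int\zeta_+p^2Y_2'$, up to $O(\varepsilon D)$. This is $\equiv0$ by (22).

On $\xi\le0$ we have $SY=S(-\infty)AR+O(\vartheta)$. Therefore
$$\frac12\frac d{dt}E[Y]+B_S[Y]\equiv\int\zeta_-\Pi_0(R)\cdot AR',\qquad \Pi_0(R)=b(R)^TS(-\infty)AR. \tag{23}$$

**Step 4: removal of the cubic term.** We claim that there is a cubic form $\Theta$ for which the one-form $(\Pi_0+\nabla\Theta)(R)\cdot A\,dR$ is exact.

Since $\det A<0$, there are real linear coordinates $(x_1,x_2)$ in which $A=\operatorname{diag}(\lambda_1,\lambda_2)$ with $\lambda_1\ne\lambda_2$. Modulo differentials of cubic forms, the one-forms with homogeneous quadratic coefficients are spanned by $x_1^2dx_2$ and $x_2^2dx_1$. For $\Theta=x_1^2x_2$,
$$\nabla\Theta\cdot A\,dR=\lambda_1\,d(x_1^2x_2)+(\lambda_2-\lambda_1)\,x_1^2dx_2.$$
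The same holds with the indices exchanged. A linear combination proves the claim.

By (15), (16), (18) and (22),
$$\begin{aligned}\frac d{dt}\int\zeta_-\Theta(R)&=\int\zeta_-\nabla\Theta(R)\cdot Y'+h'\int\big(\zeta_-\nabla\Theta(R)\cdot Q_*'-\zeta_-'\Theta(R)\big)\\&\equiv\int\zeta_-\nabla\Theta(R)\cdot AR'.\end{aligned}$$
Set $\mathcal E=\frac12E[Y]+\int\zeta_-\Theta(R)$. Adding the last relation to (23) gives $\frac d{dt}\mathcal E+B_S[Y]\equiv0$. For small $\varepsilon$, Proposition 4 and (18) yield
$$\frac{d\mathcal E}{dt}+\frac{c_0}2D\le0,\qquad \mathcal E\asymp\|R\|_{1,m}^2.$$
Continuity and Lemma 2 now give global existence, the uniform bound, and $\int_0^\infty D\,dt<\infty$.

By (19), $\|R\|_\infty^4\lesssim\|R\|^2\|R'\|^2$ is integrable in time. The function $R$ is bounded in $H^1$, and $R_t$ is bounded in $H^{-1}$ by (15). So $R$ is uniformly continuous with values in $L^\infty$, and $\|R\|_\infty\to0$. By (16), $h'\to0$. ∎

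## 7. Proof of Theorem C

By [M, Theorem 2.3], sufficiently small data in Meyries' space have solutions on $[0,1]$. Choose $\varepsilon_0$ so small that a solution staying in the $\varepsilon_0$-ball is global and satisfies $|v/V-1|\le\frac12$ on $\xi\le0$.

Take $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$ and $\int\varphi=0$. For small $\delta>0$ and $j\ge2$, set
$$v_0=V,\qquad u_0=U-\delta\varphi\big((\xi+j^2)/j\big).$$
These perturbations have zero mass and are supported in $\xi<0$. Their norms are $O(\delta)$, uniformly in $j$.

Suppose all the solutions stay in the ball, and put $\psi=\log(v/V)$. The translates $(u,\psi)(\xi-j^2,t)$ are uniformly bounded in $C^2$ on $\xi\le j^2$. By the equations, their time derivatives are bounded too.

A subsequence converges locally uniformly, together with first $\xi$-derivatives, to some $(\bar u,\bar\psi)\in L^\infty(0,\infty;W^{2,\infty}(\mathbb R))$. The limit $\bar Q=(\bar u,a+\bar\psi')$ solves (2) with the constant initial value $(U_--\delta,a)$. Also $\bar\psi_t=\mathcal F_2(\bar Q)$ and $\bar\psi(0)=0$.

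The difference $P=\bar Q-\bar Q(0)$ satisfies
$$P_t=\big(\operatorname{diag}(k(\bar u),1)P'+O(|P|)\big)'.$$
Testing with $e^{-\langle\xi\rangle}P$ gives
$$\frac d{dt}\int e^{-\langle\xi\rangle}|P|^2\le C\int e^{-\langle\xi\rangle}|P|^2.$$
Thus $P=0$. It follows that $\bar\psi_t=a^2-\omega^2-(U_--\delta)=\delta$, so $\bar\psi=\delta t$. This contradicts the boundedness of $\bar\psi$. Hence, for every small $\delta$, one of the solutions leaves the ball. ∎

## References

[CCKL] M. Chae, K. Choi, K. Kang, J. Lee, *Stability of planar traveling waves in a Keller–Segel equation on an infinite strip domain*, arXiv:1609.00821.

[CKKV] K. Choi, M.-J. Kang, Y.-S. Kwon, A. Vasseur, *Contraction for large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model*, arXiv:1904.12169.

[DHM] P. N. Davis, P. van Heijster, R. Marangell, *Absolute instabilities of travelling wave solutions in a Keller–Segel model*, arXiv:1608.05480; *Spectral stability of travelling wave solutions in a Keller–Segel model*, arXiv:1711.11226.

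[dS] L. de Simon, *Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine*, Rend. Sem. Mat. Univ. Padova 34 (1964), 205–223.

[G] J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Rational Mech. Anal. 95 (1986), 325–344.

[JLW] H.-Y. Jin, J. Li, Z.-A. Wang, *Asymptotic stability of traveling waves of a chemotaxis model with singular sensitivity*, J. Differential Equations 255 (2013), 193–219.

[LLLM] X. Li, D. Li, J. Li, M. Mei, *Traveling waves to a logarithmic chemotaxis model with fast diffusion and singularities*, arXiv:2412.09253.

[LLW] J. Li, T. Li, Z.-A. Wang, *Stability of traveling waves of the Keller–Segel system with logarithmic sensitivity*, Math. Models Methods Appl. Sci. 24 (2014), 2819–2849.

[LW] T. Li, Z.-A. Wang, *Asymptotic nonlinear stability of traveling waves to conservation laws arising from chemotaxis*, J. Differential Equations 250 (2011), 1310–1333.

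[M] M. Meyries, *Local well-posedness and instability of travelling waves in a chemotaxis model*, Adv. Differential Equations 16 (2011), 31–60; arXiv:1202.3880.

[S] B. Sandstede, *Stability of travelling waves*, in Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002, 983–1055.
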